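\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Existence and rigidity of $f(R)$, $f(T)$ and $f(\G)$ models with a polynomially varying deceleration parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the reconstruction problem of $f(R)$, $f(T)$ and $f(\G)$ gravity for the deceleration law $q=-kt+m-1$ of Akarsu and Dereli, with any finite mixture of non-phantom fluids of constant equation of state. The Lagrangians are obtained in terms of hypergeometric functions and quadratures. We prove that a smooth $f(R)$ model reproduces the whole history, from the big bang to the big rip, if and only if $m>4/\sqrt3$. A smooth $f(\G)$ model does so if and only if $m>4/\sqrt7$, and no non-trivial $f(T)$ model does. The obstruction comes from a rigidity theorem for generic polynomial laws $q(t)$ of any degree: a Lagrangian that carries the universe through an extremum of $R$ or $\G$ must be a polynomial, and the matter must then contain a phantom fluid. An exact solution of $R^{7/8}$ gravity shows that the theorem does not extend to all polynomial laws.
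\end{abstract}

\section{Introduction}

Distances to type Ia supernovae show that the expansion of the universe has been speeding up \citep{Riess,Perlmutter}. This can be attributed to a dark energy component or to a change in the gravitational action. Three much studied changes use a function of the Ricci scalar $R$ \citep{SF,DFT}, of the torsion scalar $T$ \citep{BF}, or of the Gauss--Bonnet invariant $\G$ \citep{NO05}.

A simple way to describe the expansion is to prescribe the deceleration parameter $q$. \citet{Berman} took it to be constant. \citet{AD} let it decrease linearly with time, a law later compared with data by \citet{ADKX}, and laws of higher degree have followed \citep{BS}. With $P=1/H$ one has $q=\dot P-1$. By a \emph{polynomial law} we mean that $P$ is a real polynomial of degree $d\ge2$, considered on an open interval $I$ where $P>0$. The \emph{linear law} is
\begin{equation}\label{law}
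q=-kt+m-1,\qquad P=\tfrac12t(2m-kt),\qquad k,m>0 .
\end{equation}
It has a big bang at $t=0$ and a big rip at $t_s=2m/k$. We shall use
\[
s=\frac{t}{t_s},\quad x=2s-1,\quad y=\frac{s}{1-s},\quad n=\frac1m,\quad h=\frac{k}{2m^2},
\]
in terms of which
\begin{equation}\label{kin}
a=y^{n},\qquad H=\frac{h}{s(1-s)}=\frac{h(1+y)^2}{y},\qquad \dot P=-mx .
\end{equation}
Space is flat throughout. The matter is a finite, possibly empty, mixture
\begin{equation}\label{matter}
\rho=\sum_i\rho_i\,a^{-3(1+w_i)},\qquad \dot\rho+3H(\rho+p)=0,
\end{equation}
with distinct constants $w_i$ and real $\rho_i\neq0$. It is \emph{non-phantom} if all $w_i\ge-1$. For the linear law, $\rho=\sum\rho_iy^{-\gamma_i}$ with $\gamma_i=3(1+w_i)/m$. We say that $f$ \emph{realises} a law on $I$ if $f$ is $C^2$ on the range of the invariant and the Friedmann equation holds on $I$. The pressure equation then follows from energy conservation.

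\citet{Darabi} posed the reconstruction problem for the law (\ref{law}) with one fluid. He solved some cases of constant $q$, but left the case $k>0$ unsolved in all three theories. The general method of \citet{NO06}, reviewed by \citet{Nojiri}, gives $f$ and the invariant as functions of time. This defines a Lagrangian when the invariant is monotonic, a restriction still made in recent work \citep{PLM}. \citet{NOTT} pointed out that $f$ otherwise tends to be double valued. The closest work to ours is that of \citet{CHL}. They argued, with a numerical example, that $f(R)$ gravity cannot reproduce a history in which $R$ has an extremum, because $f$ is already fixed when $R$ starts to retrace its values. That argument does not decide whether a special choice of the constants of integration, or of the matter, makes the two branches agree. We shall see that for some laws it does.

In this paper we decide this question for generic polynomial laws of every degree, and for the linear law with every $m$ and $k$. The main tool is the continuation of the Lagrangian to complex values of the invariant. For the linear law with non-phantom matter, the outcome is as follows.
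\begin{center}
\begin{tabular}{ll}
Theory & A smooth non-trivial model exists on all of $0<t<t_s$\\ \hline
$f(R)$ & if and only if $m>4/\sqrt3\approx2.309$\\
$T+f(T)$ & for no $m$\\
$R+f(\G)$ & if and only if $m>4/\sqrt7\approx1.512$
\end{tabular}
\end{center}
To our knowledge the rigidity theorem and the two thresholds are new.

Section 2 treats $f(R)$ gravity and contains the continuation argument. Section 3 treats $f(T)$ gravity, where the obstruction is elementary, and Section 4 treats $f(\G)$ gravity. Section 5 discusses the consequences.

\section{Polynomial Deceleration Parameter and $f(R)$ Model}

For the action
\[
S=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\,f(R)+S_m
\]
the Friedmann equation is
\begin{equation}\label{FR}
\E_R[f]\equiv f-(R-6H^2)f_R+6H\dot R\,f_{RR}=2\kappa^2\rho,
\qquad R=\frac{6(2-\dot P)}{P^2}.
\end{equation}
A constant $f$ has no gravitational dynamics and is regarded as trivial.

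\subsection*{Case 1: Monotonic curvature}

Given a function $F(t)$, put
\begin{equation}\label{falg}
f=2\kappa^2\rho+(R-6H^2)F-6H\dot F .
\end{equation}
Using (\ref{matter}) and $R=6\dot H+12H^2$, we find
\[
\dot f-F\dot R=-6H\bigl[\ddot F-H\dot F+2\dot HF+\kappa^2(\rho+p)\bigr].
\]
Hence, on an interval where $\dot R\ne0$, the solutions of (\ref{FR}) are exactly the curves $(R(t),f(t))$ for which $F=f_R$ obeys the known equation \citep{NO06}
\begin{equation}\label{Feq}
\ddot F-H\dot F+2\dot HF=-\kappa^2(\rho+p).
\end{equation}
They form a two-parameter family of analytic functions of $R$.

For the linear law, (\ref{Feq}) becomes
\begin{equation}\label{Fs}
F_{ss}-\frac{n}{s(1-s)}F_s+\frac{2n(2s-1)}{s^2(1-s)^2}F=-\kappa^2t_s^2(\rho+p).
\end{equation}
The only singular points are $s=0,1,\infty$, and all are regular. The exponents are $\lambda_\pm$ at $0$, the two roots $\mu$ at $1$, and $0,-1$ at $\infty$, where
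\begin{equation}\label{exps}
\lambda_\pm=\tfrac12(1+n\pm\Delta),\quad \Delta=\sqrt{n^2+10n+1},\quad \mu^2+(n-1)\mu+2n=0 .
\end{equation}
The homogeneous solutions are therefore
\[
F_\pm=s^{\lambda_\pm}(1-s)^{\mu}\;{}_2F_1(\lambda_\pm+\mu,\ \lambda_\pm+\mu-1;\ 1\pm\Delta;\ s).
\]
They are the real Frobenius series at $s=0$, so either root $\mu$ may be used. If $\Delta$ is an integer, $F_-$ is replaced by the usual second solution with leading term $s^{\lambda_-}$. The Wronskian of $F_-$ and $F_+$ is $\Delta\,y^n$, so
\begin{equation}\label{Fsol}
\begin{split}
F={}&F_+\Bigl[C_+-\frac{\kappa^2t_s^2}{\Delta}\int F_-(\rho+p)\,y^{-n}ds\Bigr]\\
&+F_-\Bigl[C_-+\frac{\kappa^2t_s^2}{\Delta}\int F_+(\rho+p)\,y^{-n}ds\Bigr].
\end{split}
\end{equation}
Equations (\ref{falg}) and (\ref{Fsol}), with $R=6H^2(2+mx)$, give every $f(R)$ model on a monotonic branch.

\subsection*{Case 2: Turning points}

The argument will be used again in Section 4, so we let $X$ denote either invariant:
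\[
X=\frac{K(c-\dot P)}{P^{r}},\qquad
(K,c,r)=\begin{cases}(6,2,2),&X=R,\\ (24,1,4),&X=\G .\end{cases}
\]
We regard $X$ as a rational function of complex $t$, of degree $N$. It vanishes at $t=\infty$. Both Friedmann equations, (\ref{FR}) and (\ref{FG}) below, have the form
\begin{equation}\label{gen}
f+A_1(t)f_X+A_2(t)f_{XX}=\sigma(t)
\end{equation}
with the following properties.
\begin{itemize}
\item $A_1$ and $A_2$ are rational, with poles only at zeros of $P$. At other finite points $A_2$ vanishes only if $\dot X$ does.
\item $\sigma$ lies in the finite-dimensional space $\Sigma$ spanned by $H^2$ and the $a^{-3(1+w_i)}$. Continuation around the zeros of $P$ multiplies each power of $a$ by a constant, so it preserves $\Sigma$.
\item If the zeros of $P$ are simple, the solutions $f(X(t))$ grow at most like a power in sectors at these zeros and at $t=\infty$.
\end{itemize}
For $X=R$ the last property follows from (\ref{falg}) and (\ref{Feq}), since the latter has only regular singular points and a source of power growth \citep[Ch.~4]{CL}.

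We now make three assumptions.
\begin{itemize}
\item[(a)] The zeros of $P$ are simple, and each is a pole of $X$.
\item[(b)] The orders of the zeros and poles of $X$ on the Riemann sphere have no common divisor greater than 1.
\item[(c)] There is an integer $e$, with $2\le e<N$, such that each finite non-zero value of $X$ is taken at no more than one critical point, where the local degree is at most $e$.
\end{itemize}
Let $V$ be the set of finite non-zero critical values, and let $U=\mathbb C\setminus(V\cup\{0\})$. Near a point $X_0\in U$ there are $N$ local inverses $t_j(X)$, which we call sheets. For a holomorphic germ $g$ at $X_0$, let $S(g)$ be the set of sheets on which $g$ satisfies (\ref{gen}) for some $\sigma\in\Sigma$. If $S(g)$ is not empty, $g$ solves a linear equation that is regular over $U$, so it can be continued along every path in $U$. A loop $\omega$ permutes the sheets and sends $g$ to a germ $g^\omega$ with
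\begin{equation}\label{equiv}
S(g^\omega)=\omega S(g).
\end{equation}

Suppose that $S(f)$ has at least $e$ elements. Call $\omega$ a \emph{lasso} if it runs from $X_0$ to a point near some $v\in V$, circles $v$ once, and returns the same way. By (c), it permutes cyclically a set $\mathcal C$ of at most $e$ sheets, and the other sheets are unramified over $v$. There are two possibilities.
\begin{itemize}
\item $S(f)$ contains a sheet outside $\mathcal C$. On that sheet (\ref{gen}) is regular in a full disc around $v$. Then $f^\omega=f$, and (\ref{equiv}) gives $\omega S(f)=S(f)$.
\item $S(f)\subset\mathcal C$. Then $S(f)=\mathcal C$ by counting, and again $\omega S(f)=S(f)$.
\end{itemize}
Thus $S(f)$ is invariant under the normal subgroup $\mathcal N\subset\pi_1(U)$ generated by the lassos.

The quotient $\pi_1(U)/\mathcal N=\pi_1(\mathbb C\setminus\{0\})$ is generated by a loop around $0$, and also by a loop around $\infty$. Since $\pi_1(U)$ is transitive on the sheets, each of these two loops permutes the orbits of $\mathcal N$ in a single cycle. The number of orbits therefore divides the length of every cycle of sheets of either loop. These lengths are the orders of the zeros and poles of $X$, so by (b) there is one orbit. Hence $S(f)$ contains \emph{all} the sheets, and so does every $S(f^\omega)$.

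Since $e<N$, some sheet is unramified over each $v\in V$. Every branch of $f$ is therefore holomorphic at $v$, and $f$ can be continued along every path in $\mathbb C\setminus\{0\}$. The branches span a finite-dimensional space, because on a fixed sheet they all solve (\ref{gen}) with sources in $\Sigma$. Putting the monodromy around $0$ in Jordan form gives a finite sum
\[
f=\sum X^\alpha(\ln X)^\ell g_{\alpha\ell}(X),
\]
with $g_{\alpha\ell}$ single valued and holomorphic on $\mathbb C\setminus\{0\}$. Each $g_{\alpha\ell}$ is a combination of branches of $f$, with coefficients of the form $X^{-\alpha}$ times a polynomial in $\ln X$. It has power growth at $0$ and $\infty$, so it is a Laurent polynomial. Finally, if $X$ has a simple zero at a finite time, the sheet through that zero shows that $f$ is holomorphic at $X=0$. We have proved the following.

\begin{lemma}\label{lem}
Assume {\rm(a)--(c)}. A germ $f$ that satisfies {\rm(\ref{gen})} on at least $e$ sheets is a finite linear combination of terms $X^\alpha(\ln X)^\ell$, with $\alpha\in\mathbb C$ and integers $\ell\ge0$. If $X$ has a simple zero at a finite time, then $f$ is a polynomial.
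\end{lemma}

We call a polynomial law \emph{nondegenerate} for $X$ if the following hold for finite complex $t$:
\begin{itemize}
\item[(N1)] $P$ has no zero in common with $\dot P$, $\ddot P$ or $c-\dot P$;
\item[(N2)] the zeros of $c-\dot P$ are simple;
\item[(N3)] the zeros of $\dot X$ are simple, and $X$ takes distinct values at them.
\end{itemize}

These conditions are generic for each $d\ge3$. Indeed, the 3-jet of $P$ at one point, or its 1-jets at two points, can then be prescribed freely. A failure of (N1) or (N2) imposes two independent conditions on the 3-jet at some point. So does a multiple zero of $\dot X$, because $\dot X$ and $\ddot X$ contain $\ddot P$ and $\dddot P$, respectively, with coefficient $-KP^{-r}$. Letting the point vary gives a set of codimension at least one. Off this set, a critical value varies with $P$ according to
\[
\delta X=-KP^{-r}\bigl[\delta\dot P+r(c-\dot P)\,\delta P/P\bigr],
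\]
evaluated at the critical point. A $\delta P$ with 1-jet $(0,1)$ at one critical point and $(0,0)$ at another separates the two values. All the conditions are algebraic, so the degenerate laws lie in a proper algebraic subset of the space of coefficients.

Now let the law be nondegenerate, and let $f$ realise it on an interval containing a zero of $\dot X$. By (N3) this zero is an extremum. On each monotonic piece $f$ solves a regular linear equation with analytic coefficients, so it is analytic. Near the extremal value it satisfies (\ref{gen}) on two sheets. Conditions (N1)--(N3) give (a)--(c) with $e=2$, and they provide a simple finite zero of $X$. By Lemma \ref{lem}, $f$ is a polynomial. It is the same polynomial on all pieces, since adjacent pieces have overlapping ranges.

It remains to see which matter a polynomial $f(R)$ requires. The residues $1/\dot P$ of $1/P$ add up to zero, so $P$ has a complex zero $z$ at which $\nu=\dot P(z)$ has $\mathrm{Re}\,\nu\le0$. Near $z$ we have $\ln a=\nu^{-1}\ln(t-z)+O(1)$. Hence
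\begin{equation}\label{bounded}
\text{a non-phantom $\rho$ is bounded as $t\to z$ along a ray.}
\end{equation}
On the other hand, substitution in (\ref{FR}) gives
\begin{equation}\label{betaR}
\begin{gathered}
\E_R[R^\alpha]=\frac{R^\alpha\beta_\alpha}{2-\dot P},\\
\beta_\alpha=2-\alpha-(\alpha-1)(2\alpha-1)\dot P-\alpha(\alpha-1)\frac{P\ddot P}{2-\dot P}.
\end{gathered}
\end{equation}
Let $f$ have degree $j\ge1$. If $\beta_j(z)=0$, then $j\ge3$ and $\nu$ is real and negative. In that case (N1) gives
\[
\dot\beta_j(z)=-(j-1)\ddot P(z)\Bigl[2j-1+\frac{j\nu}{2-\nu}\Bigr]\ne0,
\]
since $|\nu/(2-\nu)|<1$. So in all cases $\E_R[R^j]$ has a pole of order at least $2j-1$ at $z$. The lower powers of $R$ give poles of order at most $2j-2$. Thus $\E_R[f]$ is unbounded at $z$, which is incompatible with (\ref{bounded}) and the continuation of (\ref{FR}). This last step used only (N1). We obtain the following result.

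\begin{theorem}\label{thR}
Let a polynomial law be nondegenerate for $R$. If $\dot R$ vanishes somewhere in $I$, every $f(R)$ that realises the law on $I$ is a polynomial on $R(I)$, and it is constant if the matter is non-phantom. Hence, for non-phantom matter, a non-trivial realisation exists if and only if $\dot R\ne0$ on $I$.
\end{theorem}

The proof uses no regularity of $f$ at the extremal value itself. Allowing $f_{RR}$ to diverge there would not help.

The nondegeneracy hypothesis cannot be removed. For $b>0$, take
\begin{equation}\label{example}
P=2t+bt^7,\qquad q=1+7bt^6,\qquad R=-\frac{42\,bt^4}{(2+bt^6)^2}.
\end{equation}
Then $R$ has a minimum at $bt^6=1$. Here $P\ddot P/(2-\dot P)=-6(2+bt^6)$, so
\[
\beta_{7/8}=\tfrac98+\tfrac3{32}(2+7bt^6)-\tfrac{21}{32}(2+bt^6)=0 .
\]
Therefore $f=(-R)^{7/8}$ realises (\ref{example}) in vacuum for all $t>0$. The exponent $7/8$ is one for which $f(R)$ cosmology is known to be integrable \citep{PTB}.

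\subsection*{Case 3: The linear law for all $m$}

For the linear law, up to positive constants,
\begin{equation}\label{W}
X\propto\frac{c+mx}{(1-x^2)^r},\qquad
\dot X\propto\frac{W(x)}{(1-x^2)^{r+1}},\qquad
W=(2r-1)mx^2+8x+m .
\end{equation}
The discriminant of $W$ vanishes at $m=m_X\equiv4/\sqrt{2r-1}$, which is larger than $c$. There are four ranges to consider.

\emph{(i) $m>m_X$.} Then $W>0$, and $X$ increases from $-\infty$ to $+\infty$. Case 1 gives Lagrangians that are analytic on the whole real line.

\emph{(ii) $m<m_X$ and $m\ne c$.} Conditions (N1) and (N2) hold, since $\ddot P=-k$ and $\dot P=\pm m$ at the zeros of $P$. Also $W(0)>0$ and $W(-1)=2r(m-c)$. If $m>c$, both roots of $W$ lie in $(-1,0)$, and the critical values differ by Rolle's theorem. If $m<c$, one root lies in $(-1,0)$ and the other in $(-\infty,-1)$. At a root we have $X\propto-1/[x(1-x^2)^{r-1}]$, and $r-1$ is odd, so the two critical values have opposite signs. The law is thus nondegenerate and has a turning point, and Theorem \ref{thR} applies.

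Conversely, for any polynomial $f$ the left side of (\ref{gen}) is rational, with poles only at $t=0$ and $t=t_s$, and is bounded at $t=\infty$. It is therefore a Laurent polynomial in $y$, as is $H^2$, and the required $\rho$ has the form (\ref{matter}). If phantom fluids are admitted, the Lagrangians that cross the turning point are thus exactly the polynomials.

\emph{(iii) $m=m_X$.} Now $X$ is monotonic, with one critical point of local degree 3. Choose an analytic coordinate $\tau$ there with $X-X_*=\tau^3$, and suppose that $f$ is $C^\infty$. The function $f_X(X(t))$ is analytic in $\tau$, because (\ref{Feq}) is regular at this point. Its Taylor series contains only powers of $\tau^3$, because $f_X$ is smooth. So $f$ is analytic at $X_*$ and satisfies (\ref{gen}) on the three sheets that meet there. Lemma \ref{lem} with $e=3$ makes $f$ a polynomial. Since (N1) holds, non-phantom matter is excluded as in Case 2.

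\emph{(iv) $m=c$.} For $X=R$ this is $m=2$, a universe that starts out radiation-like. Then
\[
R=24h^2(1+y)^3/y .
\]
This function has a triple zero, poles of orders 1 and 2, and one further critical point, the minimum at $y=1/2$. If $f$ realises the law across this minimum, Lemma \ref{lem} with $e=2$ shows that $f$ is a finite sum of terms $R^\alpha(\ln R)^\ell$. Equation (\ref{betaR}) reduces to
\[
\E_R[R^\alpha]=\tfrac14R^\alpha\Bigl[4\alpha^2-7\alpha+4+\frac{\alpha(3-2\alpha)}{y}\Bigr],
\]
and the logarithmic terms are obtained by differentiating in $\alpha$.

We first continue (\ref{FR}) to $y=-1$, where $\rho$ is holomorphic and the bracket equals $2(3\alpha-2)(\alpha-1)$. Group the terms of $f$ according to $3\alpha$ modulo the integers. In each group take the lowest $\alpha$, and for it the highest $\ell$. Unless $\alpha$ is $2/3$ or $1$, this term contributes a non-zero multiple of $(1+y)^{3\alpha}\ln^\ell(1+y)$ that no other term can cancel. It follows that every $3\alpha$ is a non-negative integer.

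Next let $y\to+\infty$. Since $4\alpha^2-7\alpha+4>0$ for real $\alpha$, the highest term of $f$ makes $\rho$ behave like a non-zero multiple of $y^{2\alpha}\ln^\ell y$. A non-phantom $\rho$ is bounded in this limit, so $f$ is constant.

The four ranges together give the classification.

\begin{theorem}\label{thRlin}
For any non-phantom matter, a non-constant $C^\infty$ function $f(R)$ realises the linear law on $0<t<t_s$ if and only if $m>4/\sqrt3$. All such functions are given by {\rm(\ref{falg})} and {\rm(\ref{Fsol})}, and they are analytic on the real line. For $m<4/\sqrt3$, no non-constant $C^2$ function realises the law on any interval containing an extremum of $R$.
\end{theorem}

\section{Polynomial Deceleration Parameter and $f(T)$ Model}

In the teleparallel theory with Lagrangian $L=T+f(T)$ one has $T=-6H^2$, and the Friedmann equation is
\begin{equation}\label{FT}
L-H\frac{dL}{dH}=2\kappa^2\rho .
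\end{equation}
The density is therefore a function of $H$ alone. This is the fact behind the one-dimensional phase portraits of \citet{Awad}, and it settles the problem directly.

\subsection*{Case 1: Monotonic torsion}

Equation (\ref{FT}) says that $d(L/H)=2\kappa^2\rho\,dP$. For the linear law, $dP=(1-2s)\,ds/h$. Let $B_z(\alpha,\beta)=\int_0^z\xi^{\alpha-1}(1-\xi)^{\beta-1}d\xi$. For non-phantom matter we obtain
\begin{equation}\label{Tsol}
f=-T+H\Bigl\{C+\frac{2\kappa^2}{h}\sum_i\rho_i\bigl[B_{1-s}(1+\gamma_i,2-\gamma_i)-B_{1-s}(2+\gamma_i,1-\gamma_i)\bigr]\Bigr\},
\end{equation}
where
\[
H=\sqrt{-T/6},\qquad s=\tfrac12\bigl(1\mp\sqrt{1-4h/H}\bigr).
\]
Both signs give positive times. The upper sign describes $t<m/k$, and the lower sign describes the super-accelerated phase $t>m/k$.

\subsection*{Case 2: The turning point}

By (\ref{kin}), $H$ is invariant under $y\to1/y$ and has its minimum at $y=1$. If (\ref{FT}) holds across this minimum, then $\rho(y)=\rho(1/y)$. Distinct powers of $y$ are linearly independent, so each fluid with $w_i\ne-1$ must have a partner with $w_j=-2-w_i$ and $\rho_j=\rho_i$. Conversely, such a symmetric $\rho$ is an analytic function of $H$, also at $H=4h$, and (\ref{FT}) can then be integrated.

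\begin{proposition}
An $f(T)$ model realises the linear law across $t=m/k$ if and only if $\rho(y)=\rho(1/y)$. For non-phantom matter this forces $\rho$ to be constant and $L=2\kappa^2\rho+C\sqrt{-T/6}$.
\end{proposition}

This last Lagrangian is trivial, since it satisfies (\ref{FT}) for every expansion history.

\section{Polynomial Deceleration Parameter and $f(\G)$ Model}

For the action
\[
S=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\,[R+f(\G)]+S_m
\]
the Friedmann equation is
\begin{equation}\label{FG}
\begin{gathered}
\E_\G[f]\equiv f-\G f_\G+24H^3\dot\G\,f_{\G\G}=2\kappa^2\rho-6H^2,\\
\G=24H^2(\dot H+H^2)=\frac{24(1-\dot P)}{P^4}.
\end{gathered}
\end{equation}

\subsection*{Case 1: Monotonic invariant}

Given a function $\phi(t)$, put $u=H^2\dot\phi$ and
\begin{equation}\label{galg}
f=2\kappa^2\rho-6H^2+\G\phi-24Hu .
\end{equation}
Differentiation gives
\[
\dot f-\phi\dot\G=-24H\bigl[\dot u-Hu+\tfrac12\dot H+\tfrac14\kappa^2(\rho+p)\bigr].
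\]
Where $\dot\G\neq0$, equation (\ref{FG}) is therefore equivalent to (\ref{galg}), with $\phi=f_\G$, together with
\begin{equation}\label{ueq}
\dot u-Hu=-\tfrac12\dot H-\tfrac14\kappa^2(\rho+p).
\end{equation}
This reduction to quadratures is known \citep[see][]{Nojiri}.

For the linear law, $d/dt=mHy\,d/dy$, and (\ref{ueq}) becomes
\[
my\,u_y-u=-\frac{mh}{2}\Bigl(y-\frac1y\Bigr)-\frac{\kappa^2(\rho+p)\,y}{4h(1+y)^2}.
\]
For non-phantom matter the solution is
\begin{equation}\label{Gsol}
\begin{aligned}
u={}&C_1y^n-\frac{mh}{2}\Bigl[\frac{y}{m-1}+\frac{1}{(m+1)y}\Bigr]\\
&+\frac{\kappa^2y^n}{12h}\sum_i\gamma_i\rho_i\,B_{1-s}(1+\gamma_i+n,\,1-\gamma_i-n),\\
\phi={}&C_2+\frac1{mh^3}\int s^2(1-s)^2u\,ds .
\end{aligned}
\end{equation}
When $m=1$, the term $y/(m-1)$ is replaced by $y\ln y$. Equations (\ref{galg}) and (\ref{Gsol}), with $\G=24H^4(1+mx)$, give every model on a monotonic branch. The constant $C_2$ multiplies the topological term. In vacuum, with $C_1=0$ and $m\neq1$, the function $\phi$ is a polynomial in $s$, so $f(\G)$ is an algebraic function.

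\subsection*{Case 2: Turning points}

Equation (\ref{FG}) has the form (\ref{gen}). The growth property follows from (\ref{galg}) and (\ref{ueq}), since the latter has regular singular points and $\phi$ is an integral of $P^2u$. So for a nondegenerate law, Section 2 shows that any $f$ that crosses an extremum of $\G$ is a polynomial.

Substitution in (\ref{FG}) gives
\begin{equation}\label{betaG}
\E_\G[\G^\alpha]=\frac{(\alpha-1)\G^\alpha\tilde\beta_\alpha}{1-\dot P},\qquad
\tilde\beta_\alpha=-1-(4\alpha-1)\dot P-\frac{\alpha P\ddot P}{1-\dot P}.
\end{equation}
Take $z$ and $\nu$ as in (\ref{bounded}), and let $f$ have degree $j$. If $j\le1$, then $\E_\G[f]$ is constant, and $\rho$ has the double pole of $H^2$ at $z$.

Now let $j\ge2$. If $\tilde\beta_j(z)=0$, then $\nu$ is real and negative, and
\[
\frac{d\tilde\beta_j}{dt}(z)=-\ddot P(z)\Bigl[4j-1+\frac{j\nu}{1-\nu}\Bigr]\neq0 .
\]
So $\E_\G[\G^j]$ always has a pole of order at least $4j-1$. Neither the lower powers, with poles of order at most $4j-4$, nor $H^2$ can cancel it. For every $j$, therefore, $\rho$ is unbounded at $z$, and (\ref{bounded}) gives the following result.

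\begin{theorem}\label{thG}
Let a polynomial law be nondegenerate for $\G$. If $\dot\G$ vanishes somewhere in $I$, every $f(\G)$ that realises the law on $I$ is a polynomial on $\G(I)$, and the matter contains a phantom fluid. Hence, for non-phantom matter, a realisation exists if and only if $\dot\G\ne0$ on $I$.
\end{theorem}

\subsection*{Case 3: The linear law for all $m$}

Now $m_X=4/\sqrt7$. The ranges (i)--(iii) of Section 2 carry over, with (\ref{ueq}) in place of (\ref{Feq}) and Theorem \ref{thG} in place of Theorem \ref{thR}. Only $m=1$ remains. In that case
\[
\G=48h^4\frac{(1+y)^7}{y^3},\qquad
\E_\G[\G^\alpha]=(\alpha-1)\G^\alpha\Bigl[2\alpha-1-\frac{3\alpha}{2y}\Bigr].
\]
The function $\G$ has a zero of order 7, poles of orders 3 and 4, and one further critical point, the minimum at $y=3/4$. By Lemma \ref{lem}, any $f$ that realises the law across this minimum is a finite sum of terms $\G^\alpha(\ln\G)^\ell$.

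At $y=-1$ the right side of (\ref{FG}) is holomorphic, and the coefficient of $\G^\alpha$ above is $(\alpha-1)(7\alpha/2-1)$. It vanishes only for $\alpha=1$ and $\alpha=2/7$. The grouping argument used for $m=2$ then shows that every $7\alpha$ is an integer. In particular $\alpha\neq1/2$.

Now discard the term linear in $\G$, which $\E_\G$ annihilates, and let $y\to+\infty$. If no term is left, then $\E_\G[f]=0$. Otherwise the highest term makes $\E_\G[f]$ behave like a non-zero multiple of $y^{4\alpha}\ln^\ell y$ if $\alpha\ne1$, or of $y^4\ln^{\ell-1}y$ if $\alpha=1$. For non-phantom matter, however, (\ref{FG}) requires $\E_\G[f]\sim-6h^2y^2$. This is impossible, since $4\alpha\ne2$.

\begin{theorem}\label{thGlin}
For any non-phantom matter, a $C^\infty$ function $f(\G)$ realises the linear law on $0<t<t_s$ if and only if $m>4/\sqrt7$. All such functions are given by {\rm(\ref{galg})} and {\rm(\ref{Gsol})}, and they are analytic on the real line. For $m<4/\sqrt7$, no $C^2$ function realises the law on any interval containing an extremum of $\G$.
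\end{theorem}

\section{Final Remarks}

We have found all $f(R)$, $f(T)$ and $f(\G)$ models for the linear law with non-phantom matter on each monotonic branch, and determined when one smooth Lagrangian covers the whole history. For generic polynomial laws of any degree, we have shown that an extremum of $R$ or $\G$ is an absolute obstruction. No choice of the constants of integration, and no finite set of non-phantom fluids, removes it.

The thresholds separate the values of $m$ that have been used in practice. For $m=1.6$, the main choice of \citet{AD}, only $f(\G)$ gravity reproduces the whole history. By (\ref{W}), $R$ then reaches its minimum at $q=(1-\sqrt{16-3m^2})/3\approx-0.63$. This comes before their present value $q\approx-0.73$, so no $f(R)$ model reaches even the present epoch from the big bang. Their second choice, $m=1.45$, fails in all three theories, as does the dust-like beginning $m=3/2$.

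The explicit solutions also show that the global models violate the usual stability conditions \citep{DFT} near the rip. For $m>4/\sqrt3$, both roots $\mu$ in (\ref{exps}) have positive real part and the source in (\ref{Fs}) is bounded as $s\to1$. Hence $f_R\to0$ as $R\to+\infty$, and $f_R>0$ and $f_{RR}>0$ cannot both persist. For $m>4/\sqrt7$, equation (\ref{Gsol}) shows that the kinetic coefficient of tensor modes, $1+4H\dot\phi=1+4u/H$, tends to $-(m+1)/(m-1)<0$. With non-phantom matter of the form (\ref{matter}), therefore, no smooth model of these three types follows the linear law from the big bang to the big rip while meeting these conditions.

We have not treated spatial curvature or degenerate laws of higher degree. The latter include those, such as the law of \citet{BS}, for which $P$ is a cubic with equally spaced zeros. Example (\ref{example}) shows that some degenerate laws are true exceptions, and their classification remains open.

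\end{document}
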